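\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Continuation of holomorphic maps]{Continuation of holomorphic
maps into real algebraic hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that a holomorphic germ taking a minimal real
analytic hypersurface into a compact strictly pseudoconvex real
algebraic hypersurface can be continued along every path in the
source. It rests on linear algebra over a field of meromorphic germs
and on one dimension count.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a continuation
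theorem stated by Shafikov and Verma \cite{SV}. A real hypersurface is
\emph{minimal} if no germ of a complex hypersurface lies in it. As in
\cite[\S2]{SV}, a \emph{compact real algebraic hypersurface} is a
smooth compact hypersurface which is a connected component of the zero
set of a real polynomial. The gradient of the polynomial is allowed to
vanish on it.

\begin{thm}\label{main}
Let $1<n\le N$, let $M\subset\C^n$ be a minimal real analytic
hypersurface, and let $M'\subset\C^N$ be a compact real algebraic
hypersurface which is strictly pseudoconvex. Every holomorphic germ
$f$ at a point $p\in M$ with $f(M)\subset M'$ can be continued
holomorphically along every path in $M$ starting at $p$, and all the
resulting germs map $M$ into $M'$.
\end{thm}

When $M'$ is a sphere, such results are due to Pinchuk \cite{Pi} for
strictly pseudoconvex $M$, to Diederich and Sukhov for weakly
pseudoconvex $M$ (see the account in \cite{SV}), and to Mir and Zaitsev
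\cite{MZ} for minimal generic submanifolds. Shafikov \cite{Sh} treated
the case where $n=N$ and $M$ is essentially finite. Theorem~\ref{main}
is the main theorem of the preprint version of \cite{SV}; the journal
version states it for CR-curves. Ivashkovich \cite[\S1.2]{Iv} later
reported a gap in that proof, namely that it yields only a meromorphic
extension. He recovered holomorphic continuation along CR-curves for
strictly pseudoconvex $M$ and locally spherical $M'$. For the passage
from meromorphic to holomorphic extension with special targets see also
\cite{CS}, \cite{Chi} and \cite{Y}. None of these results is used below.

The following consequence answers a question raised after Corollary~3
in~\cite{Iv}.

\begin{cor}\label{dom}
Let $D\subset\C^n$ be a bounded domain whose boundary $M$ is a
connected and simply connected real analytic hypersurface, and let $M'$
and $f$ be as in Theorem~\ref{main}. Then $f$ is the germ of a map
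holomorphic in a neighbourhood of $\ov D$.
\end{cor}

We derive both statements from a local theorem which assumes neither
compactness nor pseudoconvexity of the target.

\begin{thm}\label{loc}
Let $M\subset\C^n$, $n>1$, be a minimal real analytic hypersurface and
let $b\in M$. Let $P(z,z',\ov z,\ov{z'})$ be a real-valued polynomial in
$z',\ov{z'}$, $z'\in\C^N$, whose coefficients are real analytic
functions of $z$ near $b$. Then every sufficiently small ball $U$
centred at $b$ has the following property. If $f$ is a holomorphic germ
at any point $p\in M\cap U$ and $P(z,f(z),\ov z,\ov{f(z)})=0$ on $M$,
then the germ of the graph of $f$ lies in an irreducible analytic
subset $A$ of $U\times\C^N$ such that
\begin{equation}\label{pair}
P(z,z',\ov z,\ov{w'})=0\quad\text{whenever } z\in M
\text{ and } (z,z'),\,(z,w')\in A.
\end{equation}
\end{thm}

The ball $U$ does not depend on $p$ or $f$, and this is why arbitrary
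paths cause no difficulty. Identity \eqref{pair} holds on every fibre
over $M$, including exceptional ones. In the setting of
Theorem~\ref{main}, the case $z'=w'$ excludes indeterminacy and the
case $z'\ne w'$ excludes branching.

Several ideas in the proof are borrowed. Reflecting twice in Segre
varieties, and separating branches by strict pseudoconvexity, go back
to Forstneri\v c \cite{F}; see also \cite{Z2} and \cite{SV}. Chains of
Segre varieties, including chains that retrace their steps, come from
the work of Baouendi, Ebenfelt and Rothschild \cite{BER1}, \cite{BER2}
and Zaitsev \cite{Z1}. Hill and Shafikov \cite{HS} and Mir and Zaitsev
\cite{MZ} used them to reach a neighbourhood independent of the map,
and Section~3.2 follows the scheme of \cite{MZ}. Writing a real
polynomial as a Hermitian form in monomials is standard \cite{DA}, and
Lemma~\ref{refl} is a form of the classical Wronskian argument.

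The simplification comes from reflecting linear subspaces instead of
analytic sets, and from the dimension count of Section~3.3. We never
have to prove that a set defined by inclusions of Segre varieties is
analytic. Nor do we need a projective compactification, the
Cartan--Remmert theorem, families of ellipsoids or CR-orbits. The
method does need the space of monomials to be finite dimensional, so
it does not cover targets that are only real analytic.

\section{Preliminaries}

Let $M\subset\C^n$ be a real analytic hypersurface through $0$ with
defining function $\rho(z,\ov z)$. Write $z=({}'z,z_n)$ and assume
$\partial\rho/\partial z_n(0)\ne0$. In a small polydisc $\Omega$
centred at $0$, the Segre variety of $w\in\Omega$ is
\[
Q_w=\{z\in\Omega:\rho(z,\ov w)=0\}
   =\{z\in\Omega: z_n=h({}'z,\ov w)\}.
\]
Here $h$ is holomorphic, $h(0,0)=0$, and $\partial h/\partial\ov w_n$
has no zeros. We parametrize $Q_w$ by $s(w,t)=(t,h(t,\ov w))$, with
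$t\in\C^{n-1}$. Since $\rho$ is real,
\begin{equation}\label{sym}
z\in Q_w\iff w\in Q_z,\qquad\qquad z\in Q_z\iff z\in M.
\end{equation}
A real analytic function $\chi(z,\ov z)$ which vanishes on $M$ near
$q\in M$ is a multiple of $\rho$. Hence
\begin{equation}\label{cx}
\chi(z,\ov w)=0\quad\text{for $z,w$ near $q$ with } z\in Q_w .
\end{equation}

Choose a polydisc $B={}'B\times B_n\subset\Omega$ centred at $0$ so
small that for all $z^0\in B$ and $t_1,\dots,t_4\in{}'B$ the points
\[
z^k=s(z^{k-1},t_k),\qquad k=1,\dots,4,
\]
lie in $\Omega$. We call $(z^0;t_1,\dots,t_4)$ a \emph{chain} from
$z^0$ to $z^4$, and put $t_0={}'z^0$. By \eqref{sym}, a chain can also
be read backwards:
\begin{equation}\label{back}
z^{k-1}=s(z^k,t_{k-1}).
\end{equation}
Give the space of chains $\cC=B\times({}'B)^4$ the holomorphic
coordinates $z^0,\ov t_1,t_2,\ov t_3,t_4$. Then $z^k$ is holomorphic on
$\cC$ for even $k$ and antiholomorphic for odd $k$. Since
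$\partial h/\partial\ov w_n\ne0$, replacing $z^0_n$ by $z^k_n$
(conjugated if $k$ is odd) gives holomorphic coordinates near every
point of $\cC$. We call them the \emph{$k$-th coordinates}.

For $p\in B$ consider the connected set
\[
K_p=\{(p;x,y,x,{}'p): x,y\in{}'B\}\subset\cC .
\]
By \eqref{back}, its chains satisfy $z^3=z^1$ and $z^4=p$. If $p\in M$,
then $x=y={}'p$ gives the \emph{constant chain} $c_p\in K_p$, for which
all $z^k$ equal $p$. The next lemma is our only use of minimality.

\begin{lem}\label{chain}
Suppose $M$ is minimal and $U$ is a sufficiently small ball centred
at~$0$. For every $p\in U$ there is a holomorphic map
$\sigma_p:U\to\cC$ such that $\sigma_p(z)$ is a chain from $p$ to $z$,
and $\sigma_p(p)\in K_p$.
\end{lem}

\begin{proof}
Consider chains with $z^0=0$. Suppose $z^2_n$ does not depend on $t_1$.
Evaluating at $t_1=0$, we get $z^2=s(0,t_2)$ for all $t_1$. Taking
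$t_2=t_1$ then gives $z^1=z^2\in Q_{z^1}$. So $M$ contains the germ of
$Q_0$ at $0$, contrary to minimality.

Thus $\partial z^2_n/\partial\tau\ne0$ at some point
$(t_1,t_2)=(\alpha,\beta)$, for some component $\tau$ of $\ov t_1$. Now
$z^4_n$ depends on $t_1$ only through $z^2_n$, and
$\partial z^4_n/\partial z^2_n\ne0$. Therefore
$\partial z^4_n/\partial\tau\ne0$ at the chain
$(0;\alpha,\beta,\alpha,0)\in K_0$.

Put $\sigma_p(z)=(p;t_1,\beta,\alpha,{}'z)$, where $t_1$ differs from
$\alpha$ only in the component corresponding to $\tau$, and $\tau$ is
found from the equation $z^4_n=z_n$. By the implicit function theorem
this is possible for all $(p,z)$ near $(0,0)$. For $z=p$ the choice
$t_1=\alpha$ solves the equation, so $\sigma_p(p)\in K_p$ by
uniqueness.
\end{proof}

Strict pseudoconvexity enters through the following well-known fact.

\begin{lem}\label{sep}
Let $M'$ be strictly pseudoconvex at $q'$, with a real analytic
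defining function $\rho'$. If $z',w'\in M'$ are close enough to $q'$
and $\rho'(z',\ov{w'})=0$, then $z'=w'$.
\end{lem}

\begin{proof}
For a suitable sign and large $c$, the function
$\psi=\pm\rho'+c\rho'^2$ has positive definite complex Hessian at $q'$.
With $u=z'-w'$, Taylor's formula gives
\[
\psi(z',\ov{z'})-\psi(z',\ov{w'})-\psi(w',\ov{z'})+\psi(w',\ov{w'})
=\sum\psi_{j\ov k}(q',\ov{q'})\,u_j\ov u_k+o(|u|^2)
\]
as $z',w'\to q'$. All four terms on the left vanish, so $u=0$.
\end{proof}

Finally, we recall two facts on complex analytic sets; see \cite{C}.

\smallskip
\noindent(a) On an analytic set of pure dimension $d$, the zero set of
a holomorphic function has dimension at least $d-1$ at each of its
points. It has dimension at most $d-1$ if the set is irreducible and
the function is not identically zero on it. An analytic set which maps
holomorphically into one of dimension at most $d_1$, with fibres of
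dimension at most $d_2$, has dimension at most $d_1+d_2$.

\smallskip
\noindent(b) Let $V\subset\C^n$ and $V'\subset\C^N$ be balls, and let
$A\subset V\times V'$ be a non-empty analytic set of pure dimension
$d\ge n$ which projects properly to $V$. Then $d=n$ and $A$ is a
\emph{branched covering} of $V$. That is, outside a proper analytic
subset of $V$, the branch locus, it is locally a union of $\mu$
disjoint graphs of holomorphic maps, called sheets. Symmetric
polynomials in the sheets extend holomorphically to $V$, so $A$ is a
graph over $V$ if $\mu=1$. The irreducible components of $A$ are finite
in number and are again branched coverings of $V$.

\section{Proof of Theorem~\ref{loc}}

The plan is as follows. We regard $P$ as a Hermitian form and $f$ as an
isotropic vector $F$, and we pass to the isotropic subspace
$E=\{F\}^{\perp\perp}$. The spaces $E$ and $E^\perp$ determine each
other by rational formulas. These formulas extend both spaces
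meromorphically along chains, and hence to $U$. The set $A$ is then cut
out by $E$.

Assume $b=0$, and take $\Omega$ so small that the complexified
coefficients of $P$ are defined for $z,w\in\Omega$. Let $U\subset B$ be
any ball centred at $0$ so small that Lemma~\ref{chain} applies and
$M\cap U$ is connected. Now let $p$ and $f$ be given.

\subsection{Orthogonal complements}
Let $v(z')\in\C^m$ be the vector of all monomials in $z'$ of degree at
most $\deg P$. Then
\[
P(z,z',\ov w,\ov{w'})=\langle v(z'),v(w')\rangle_{z,w},\qquad
\langle x,y\rangle_{z,w}=\sum_{i,j}H_{ij}(z,\ov w)\,x_i\ov y_j,
\]
where $H_{ij}(z,\ov w)=\ov{H_{ji}(w,\ov z)}$ because $P$ is real.

Let $\cK$ be the field of meromorphic germs at $p$. Let $\cL$ be the
field of meromorphic germs in the variables $(t,\ov w)$ at
$({}'p,\ov p)$. For $e,g\in\cK^m$ write $e\perp g$ if
\[
\langle e(z),g(w)\rangle_{z,w}=0
\quad\text{for $z,w$ near $p$ with } z\in Q_w .
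\]
After the substitution $z=s(w,t)$, which is a submersion, this is an
identity in $\cL$. The relation $\perp$ is symmetric by \eqref{sym},
and the orthogonal complement of any subset of $\cK^m$ is a
$\cK$-subspace.

Put $F=v\circ f$ and $E=\{F\}^{\perp\perp}$. By symmetry, $F\in E$ and
$E^\perp=\{F\}^\perp$. The hypothesis on $f$ and \eqref{cx} give
$F\in\{F\}^\perp$, whence $E\subset\{F\}^\perp$. Thus
\begin{equation}\label{iso}
F\in E\subset E^\perp,\qquad E^{\perp\perp}=E.
\end{equation}

Over any field, a subspace of the space of $m$-vectors has a unique
basis in reduced row echelon form, which we call its \emph{reduced
basis}. Let $\varphi=(\varphi_l)$ be the list of all entries of the
reduced bases of $E$ and $E^\perp$.

\begin{lem}\label{refl}
Each $\ov{\varphi_l(w)}$ lies in the subfield of $\cL$ generated by the
entries of $\varphi(s(w,t))$ and $H(s(w,t),\ov w)$ and their
derivatives of all orders in $t$.
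\end{lem}

\begin{proof}
Let $e_1,\dots,e_r$ be the reduced basis of $E$, written as rows, and
put
\[
a_i=e_i(s(w,t))\,H(s(w,t),\ov w)\in\cL^m .
\]
Then $g\in E^\perp$ if and only if $a_i\cdot\ov{g(w)}=0$ for all $i$,
where the dot is the standard bilinear product. Since $\ov{g(w)}$ does
not depend on $t$, this is equivalent to $\ov{g(w)}\in S$, where
\[
S=\{x\in\cL^m:(\partial_t^\nu a_i)\cdot x=0
\text{ for all $i$ and all multi-indices }\nu\}.
\]

Differentiating these equations shows that $S$ is stable under
differentiation in $t$. A first derivative of a vector of the reduced
basis of $S$ therefore lies in $S$. It also vanishes in all pivot
columns, and so it is zero. Hence the reduced basis of $S$ does not
depend on $t$, and consists of vectors $\ov{g_j(w)}$ with
$g_j\in E^\perp$.

Given $g\in E^\perp$, subtract a $\cK$-linear combination of the $g_j$
to make its entries in the pivot columns vanish. The conjugate of the
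result lies in $S$, so the result is zero. Thus the $g_j$ form the
reduced basis of $E^\perp$.

By Gaussian elimination, the entries of the reduced basis of $S$ lie in
the field generated by the entries of the $\partial_t^\nu a_i$. This
proves the lemma for those $\varphi_l$ which come from $E^\perp$. Since
$E^{\perp\perp}=E$, we may exchange $E$ and $E^\perp$ to obtain the
others.
\end{proof}

\subsection{Extension along chains}

\begin{lem}\label{ext}
The germs $\varphi_l$ extend meromorphically to $U$.
\end{lem}

\begin{proof}
Let $W\subset B$ be a ball about $p$ on which $\varphi$ is meromorphic,
and put $\cC_W=W\times({}'B)^4$. We claim that for $k=0,\dots,4$ the
germ of $\varphi(z^k)$ at the constant chain $c_p$ extends to $\cC_W$,
meromorphically for even $k$ and antimeromorphically for odd $k$.

This is clear for $k=0$. Assume it for $k-1$, and substitute $w=z^k$,
$t=t_{k-1}$ in Lemma~\ref{refl}. Up to conjugation, these variables are
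among the $k$-th coordinates. Hence non-zero elements of $\cL$ remain
non-zero, and $\partial_t$ becomes differentiation with respect to
$t_{k-1}$ in the $k$-th coordinates, which is defined on all of $\cC$.
By \eqref{back}, $s(w,t)$ becomes $z^{k-1}$. So $\ov{\varphi(z^k)}$ is
a rational expression in $\varphi(z^{k-1})$, $H(z^{k-1},\ov{z^k})$ and
their derivatives, with denominators not identically zero. All these
functions extend to $\cC_W$, meromorphically for odd $k$ and
antimeromorphically for even $k$. The claim follows.

Let $G$ be the meromorphic extension of the germ of $\varphi(z^4)$. The
function $\varphi(z^4)$ itself is meromorphic on the open subset of
$\cC_W$ where $z^4\in W$. This subset contains the connected set $K_p$,
which contains both $c_p$ and $\sigma_p(p)$. By the identity theorem,
$G=\varphi(z^4)$ near $\sigma_p(p)$.

Consequently, if $z$ is near $p$ and is not a pole of $\varphi$, then
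$G$ is holomorphic at $\sigma_p(z)$ and $G(\sigma_p(z))=\varphi(z)$. In
particular, $\sigma_p(U)\subset\cC_W$ is not contained in the polar set
of $G$. So $G\circ\sigma_p$ is meromorphic on $U$, and it is the
required extension.
\end{proof}

\subsection{Extension as an analytic set}
A meromorphic function on a ball is a quotient of holomorphic
functions. Clearing denominators in Lemma~\ref{ext}, we obtain a basis
of $E$, again denoted by $e_1,\dots,e_r$, which is holomorphic on $U$.
Put $\omega=e_1\wedge\dots\wedge e_r\not\equiv0$. Since $F\in E$, the
analytic set
\[
\{(z,z')\in U\times\C^N: v(z')\wedge\omega(z)=0\}
\]
contains the germ of the graph of $f$. Let $A$ be an irreducible
component containing this germ, and let $d=\dim A\ge n$. Note that
\begin{equation}\label{span}
v(z')\in\operatorname{span}\{e_1(z),\dots,e_r(z)\}
\quad\text{if $(z,z')\in A$ and $\omega(z)\ne0$}.
\end{equation}
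To deal with the zeros of $\omega$ we consider pairs of points of $A$.
The set
\[
X=\{(z,z',w,w')\in A\times A:\rho(z,\ov w)=0\}
\]
is complex analytic in the variables $(z,z',\ov w,\ov{w'})$.

\begin{lem}\label{dense}
The points with $\omega(z)\ne0$ and $\omega(w)\ne0$ are dense in $X$.
\end{lem}

\begin{proof}
We apply (a) of Section~2. As $X$ is given in $A\times A$ by one
equation, it has dimension at least $2d-1$ at each of its points.

The projection of $A$ to $U$ contains an open set, so a non-zero
holomorphic function on $U$ cannot vanish identically on $A$. Hence
$A\cap\{\omega=0\}$ has dimension at most $d-1$, and so does
$\{(z,z')\in A:\rho(z,\ov w)=0\}$ for every fixed $w\in U$. The part of
$X$ where $\omega(w)=0$ projects into the first of these sets, with
fibres of the second kind. Its dimension is therefore at most $2d-2$,
and it is nowhere dense in $X$. By symmetry, the same holds for the
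part where $\omega(z)=0$.
\end{proof}

It remains to verify \eqref{pair}. Let $q\in M\cap U$ and
$(q,q'),(q,q'')\in A$, so that $\xi=(q,q',q,q'')\in X$. By \eqref{iso},
the functions $\langle e_i(z),e_j(z)\rangle_{z,z}$ vanish on $M$ near
$p$, and hence on the connected manifold $M\cap U$. By \eqref{cx},
\[
\langle e_i(z),e_j(w)\rangle_{z,w}=0\quad\text{on $X$ near $\xi$}.
\]
Together with \eqref{span}, this gives $P(z,z',\ov w,\ov{w'})=0$ at all
points of $X$ near $\xi$ where $\omega(z)\ne0$ and $\omega(w)\ne0$. By
Lemma~\ref{dense} and continuity, $P$ vanishes at $\xi$.
Theorem~\ref{loc} is proved. \qed

\section{Proof of other results}

\subsection{Proof of Theorem~\ref{main}}
Let $M'$ be a connected component of $\{P(z',\ov{z'})=0\}$, where $P$
is a real polynomial. Real algebraic sets are locally connected, so
$M'$ is open in $\{P=0\}$.

Let $\gamma:[0,1]\to M$ be a path with $\gamma(0)=p$. The balls of
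Theorem~\ref{loc} do not depend on the germ. After subdividing $\gamma$
we may therefore assume that it lies in one such ball $U$. Let
$A\subset U\times\C^N$ be the set which that theorem provides for~$f$.

\begin{lem}\label{split}
Every point $(q,q')\in A\cap(M\times M')$ has a neighbourhood
$V\times V'$ in which $A$ is a finite union of graphs of holomorphic
maps $V\to V'$.
\end{lem}

\begin{proof}
By \eqref{pair} with $w'=z'$, the fibre $A_z=\{z':(z,z')\in A\}$ lies
in $\{P=0\}$ for every $z\in M\cap U$. Hence the compact set
$A_q\cap M'$ is open in $A_q$. It is thus a compact analytic subset of
$\C^N$, and so it is finite.

The hypersurface $M'$ is smooth and semialgebraic, hence real analytic
\cite[Prop.~8.1.8]{BCR}. Let $\rho'$ be a real analytic defining
function at $q'$, with $\rho'=P$ if $dP(q')\ne0$. Choose a ball $V'$
about $q'$ in which Lemma~\ref{sep} applies, and such that
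\[
A_q\cap\ov{V'}=\{q'\},\qquad \{P=0\}\cap V'\subset M'.
\]
For every small ball $V$ about $q$, the set $A\cap(V\times V')$
projects properly to $V$, and so it is a branched covering by (b).

Let $A_1$ be one of its irreducible components. The branch locus of
$A_1$ cannot contain the real hypersurface $M\cap V$, so we may pick
$a\in M\cap V$ outside it. The fibre of $A_1$ over $a$ lies in $M'$. It
suffices to show that
\begin{equation}\label{goal}
\rho'(z',\ov{w'})=0\quad\text{whenever }(a,z'),(a,w')\in A_1 .
\end{equation}
Indeed, Lemma~\ref{sep} then shows that $A_1$ has one sheet, so it is a
graph. If $dP(q')\ne0$, then \eqref{goal} is a case of \eqref{pair} and
we are done.

If $dP(q')=0$, we apply Theorem~\ref{loc} once more, to another
polynomial. Let $g^1,\dots,g^\mu$ be the sheets of $A\cap(V\times V')$.
The functions
\[
\Phi_j(z,z'_j)=\prod_{i=1}^{\mu}\bigl(z'_j-g^i_j(z)\bigr),
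\qquad j=1,\dots,N,
\]
are Weierstrass polynomials at $(q,q'_j)$, and they vanish on $A$ near
$(q,q')$. Divide $\rho'(z',\ov{w'})$ successively by all the
$\Phi_j(z,z'_j)$ and $\ov{\Phi_j(w,w'_j)}$. The remainder $R$ is a
polynomial in $(z',\ov{w'})$ with coefficients holomorphic in
$(z,\ov w)$ near $(q,\ov q)$. For small $V$,
\begin{equation}\label{rem}
R(z,z',\ov w,\ov{w'})=\rho'(z',\ov{w'})
\quad\text{if }(z,z'),(w,w')\in A\cap(V\times V').
\end{equation}
Averaging $R$ with $\ov{R(w,w',\ov z,\ov{z'})}$ preserves \eqref{rem}
and makes $R(z,z',\ov z,\ov{z'})$ real.

Take $V$ so small that Theorem~\ref{loc} applies to $R$ on $V$, and
choose $A_1$ and $a$ for this $V$. A sheet $g$ of $A_1$ at $a$ maps $M$
into $M'$, so $R(z,g(z),\ov z,\ov{g(z)})=0$ on $M$ by \eqref{rem}. The
analytic set which the theorem provides for $g$ contains an open piece
of $A_1$, and hence all of $A_1$. Now \eqref{pair} for $R$ and
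\eqref{rem} give~\eqref{goal}.
\end{proof}

The set of $\lambda$ for which $f$ continues along
$\gamma|_{[0,\lambda]}$ is an interval which contains $0$ and is open in
$[0,1]$. We must show that it contains its supremum $\lambda^*$. For
$\lambda<\lambda^*$ let $f_\lambda$ be the germ obtained at
$\gamma(\lambda)$. By the identity theorem, its graph lies in $A$ and
it maps $M$ into $\{P=0\}$. By continuity in $\lambda$, it maps $M$
into the component $M'$.

Put $q=\gamma(\lambda^*)$. Since $M'$ is compact, there are
$\lambda_j\nearrow\lambda^*$ such that
$f_{\lambda_j}(\gamma(\lambda_j))$ tends to a point $q'\in M'$. Then
$(q,q')\in A$. Take $V\times V'$ from Lemma~\ref{split}. For large $j$
we have $\gamma([\lambda_j,\lambda^*])\subset V$, and the germ of the
graph of $f_{\lambda_j}$ lies in $A\cap(V\times V')$. Being
irreducible, this germ lies in one of the graphs given by the lemma. So
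$f_{\lambda_j}$ is the germ of a map holomorphic on $V$, and this map
continues $f$ up to $\lambda^*$. As before, the new germ sends $M$ into
$M'$. Hence $\lambda^*=1$, and the theorem follows. \qed

\subsection{Proof of Corollary~\ref{dom}}
A compact real analytic subset of $\C^n$ contains no germ of a complex
analytic set of positive dimension \cite{DF}, so $M$ is minimal. By
Theorem~\ref{main} and the monodromy theorem, $f$ extends
holomorphically to a neighbourhood of $M$. Since $M=\partial D$ is
connected, Hartogs' theorem extends it to $D$. \qed

\begin{thebibliography}{BER2}

\bibitem[BER1]{BER1} M.~S. Baouendi, P.~Ebenfelt and L.~P. Rothschild,
\emph{Algebraicity of holomorphic mappings between real algebraic sets
in $\C^n$}, Acta Math. \textbf{177} (1996), 225--273.

\bibitem[BER2]{BER2} M.~S. Baouendi, P.~Ebenfelt and L.~P. Rothschild,
\emph{Rational dependence of smooth and analytic CR mappings on their
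jets}, Math. Ann. \textbf{315} (1999), 205--249.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F. Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Chi]{Chi} S.~Chiappari,
\emph{Holomorphic extension of proper meromorphic mappings},
Michigan Math. J. \textbf{38} (1991), 167--174.

\bibitem[C]{C} E.~M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[CS]{CS} J.~A. Cima and T.~J. Suffridge,
\emph{Boundary behavior of rational proper maps},
Duke Math. J. \textbf{60} (1990), 135--138.

\bibitem[DA]{DA} J.~P. D'Angelo,
\emph{Several complex variables and the geometry of real
hypersurfaces}, CRC Press, 1993.

\bibitem[DF]{DF} K.~Diederich and J.~E. Forn\ae ss,
\emph{Pseudoconvex domains with real-analytic boundary},
Ann. of Math. \textbf{107} (1978), 371--384.

\bibitem[F]{F} F.~Forstneri\v c,
\emph{Extending proper holomorphic mappings of positive codimension},
Invent. Math. \textbf{95} (1989), 31--61.

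\bibitem[HS]{HS} C.~D. Hill and R.~Shafikov,
\emph{Holomorphic correspondences between CR manifolds},
Indiana Univ. Math. J. \textbf{54} (2005); arXiv:0710.3579.

\bibitem[Iv]{Iv} S.~Ivashkovich,
\emph{One side continuity of meromorphic mappings between real analytic
hypersurfaces}, arXiv:1702.02509.

\bibitem[MZ]{MZ} N.~Mir and D.~Zaitsev,
\emph{Unique jet determination and extension of germs of CR maps into
spheres}, Trans. Amer. Math. Soc. \textbf{374} (2021);
arXiv:2008.07194.

\bibitem[Pi]{Pi} S.~I. Pinchuk,
\emph{On holomorphic mappings of real analytic hypersurfaces},
Math. USSR-Sb. \textbf{34} (1978), 503--519.

\bibitem[Sh]{Sh} R.~Shafikov,
\emph{Analytic continuation of germs of holomorphic mappings between
real hypersurfaces in $\C^n$}, Michigan Math. J. \textbf{47} (2000),
133--149.

\bibitem[SV]{SV} R.~Shafikov and K.~Verma,
\emph{Extension of holomorphic maps between real hypersurfaces of
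different dimension}, Ann. Inst. Fourier \textbf{57} (2007),
2063--2080; preprint version arXiv:math/0607328.

\bibitem[Y]{Y} O.~Yazici,
\emph{Holomorphic extension of meromorphic mappings along real analytic
hypersurfaces}, arXiv:1903.04633.

\bibitem[Z1]{Z1} D.~Zaitsev,
\emph{Germs of local automorphisms of real-analytic CR structures and
analytic dependence on $k$-jets}, Math. Res. Lett. \textbf{4} (1997),
823--842.

\bibitem[Z2]{Z2} D.~Zaitsev,
\emph{Algebraicity of local holomorphisms between real-algebraic
submanifolds of complex spaces}, Acta Math. \textbf{183} (1999),
273--305.

\end{thebibliography}

\end{document}
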